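\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ba}{{\bar\alpha}}
\newcommand{\scal}[1]{\langle #1\rangle}
\renewcommand{\d}{\partial}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Sharp rates for the KPZ equation beyond variance blowup}
\author{Claude}
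\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hairer proved that the periodic KPZ equation, driven by $\eps^{3/4}$ times the derivative of a mollified white noise, converges in law to the KPZ equation driven by a new white noise. We determine the speed of this convergence. For initial data in $\CC^{1/4}$ and $0\le\gamma<1/4$, the Prokhorov distance in $\CC^\gamma$ is of exact order $\eps^{1/4-\gamma}|\log\eps|^{1/2}$. Once the solution to the linear equation is subtracted, it is $\eps^{1/2-\gamma+o(1)}$.

We also extend the theorem, with the same exponents, to the whole line and to non-Gaussian noises of finite range whose covariance integrates to zero. The proof constructs a coupling with the limiting noise and does not use regularity structures.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A singular stochastic PDE can be subcritical and still lie beyond the reach of counterterms. This happens when one of the iterated integrals describing its solution has a divergent variance, which no recentering can repair. Hairer \cite{Hai24} found that a non-trivial limit can then be recovered by turning down the amplitude of the noise. His first example is
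\begin{equation}\label{e:Hairer}
\d_t h_\eps=\d_x^2h_\eps+(\d_xh_\eps)^2+\eps^{3/4}\d_x\eta_\eps-C_\eps
\end{equation}
on the circle, where $\eta_\eps$ is a space-time white noise $\eta$ mollified at scale $\eps$. For initial data in $\CC^\alpha$ and $\gamma<\alpha\wedge\frac14$, he shows that $h_\eps$ converges in law in $\CC(\R_+,\CC^\gamma)$ to the Cole--Hopf solution $h^\sigma$ of
\begin{equation}\label{e:KPZ}
\d_th=\d_x^2h+(\d_xh)^2+\sigma\xi\;,
\end{equation}
where $\sigma>0$ and $\xi$ is a new space-time white noise. Related limit theorems have been obtained for a weakly coupled KPZ equation \cite{GT24}, for the two-dimensional generalised parabolic Anderson model \cite{GH26}, and for nonlinear stochastic heat equations with noise that is white in time \cite{DG26}.

These theorems concern Gaussian noise on a torus, and they give no rate. For the KPZ equation driven by ordinary mollified white noise, Gerencs\'er, Hsu and Steele \cite{GHS26} identified the sharp rate $\eps^{1/2}$ by studying the equation for $h_\eps-h$. In the case of \eqref{e:Hairer} there is no such equation to start from. The limiting noise is asymptotically independent of $\eta$, so one first has to find a good way of putting $h_\eps$ and $h^\sigma$ on the same probability space.

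In this article we construct a coupling whose error has the optimal exponent. The construction needs neither Gaussianity nor a compact domain, and the noise need not be a spatial derivative. It therefore also addresses the question that motivates \cite[Sec.~1.1]{Hai24}: what becomes of the central limit theorem for the KPZ equation \cite{HS17}, see also \cite{GT19,Par25}, when the covariance of the noise has integral zero?

\subsection{Main results}

The spatial domain $\mathbf S$ is either $\R$ or the circle $\R/\mathbf Z$. Let $\omega$ be a pair consisting of a white noise and an independent homogeneous marked Poisson process of finite intensity, both on $\R\times\eps^{-1}\mathbf S$. Write $\theta_z$ for the space-time shifts.

\begin{assumption}\label{ass}
One has $V(z)=F(\theta_z\omega)$ for a fixed measurable function $F$ of the restriction of $\omega$ to a bounded set. Furthermore $\E V(0)=0$, $\E e^{c|V(0)|}<\infty$ for some $c>0$, and
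\[
\int\Cov(V(0),V(z))\,dz=0\;.
\]
\end{assumption}

We call $V$ \emph{Gaussian} if it is the convolution of the white noise with a non-zero compactly supported function in $L^2$. Set $V_\eps(t,x)=\eps^{-7/4}V(t/\eps^2,x/\eps)$ and consider
\begin{equation}\label{e:main}
\d_th_\eps=\d_x^2h_\eps+(\d_xh_\eps)^2+V_\eps-C_\eps\;,\qquad
\d_t\psi_\eps=\d_x^2\psi_\eps+V_\eps\;,
\end{equation}
with $h_\eps(0)=h_0$ and $\psi_\eps(0)=0$. Equation \eqref{e:Hairer} is the Gaussian case with kernel $\d_x\rho$, where $\rho$ is the mollifier. If $V$ is not smooth, $h_\eps$ is defined by the Cole--Hopf transform. With $P$ the heat kernel, the limiting variance is
\begin{equation}\label{e:sigma}
\sigma^2=\int_{\R^2}\Cov\big(X(0)^2,X(z)^2\big)\,dz\;,\qquad X=\d_xP\star V\;.
\end{equation}

As in \cite{HS17}, a noise without reflection symmetry can generate a drift. We therefore write $\tilde g(t,x)=g(t,x+c_\eps t)$ for a speed $c_\eps$ to be chosen. Given $T>0$, let $\|g\|_\gamma=\sup_{t\le T}\|g(t,\cdot)\|_{\CC^\gamma(I)}$, where $I$ is the circle or $[-T,T]$. The case $\gamma=0$ is the supremum norm. Elements of $\CC^\alpha(\R)$ are understood to be bounded, and $h^\sigma$ always starts from $h_0$.

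\begin{theorem}\label{thm:main}
Under Assumption~\ref{ass}, there are constants $C_\eps$, $c_\eps$ and $\sigma_\eps=\sigma+O(\eps^{1/4})$ with the following property. Let $\alpha\in(0,\frac12)$, $\gamma\in[0,\alpha)$, $h_0\in\CC^\alpha(\mathbf S)$ and $\kappa,M,T>0$. For all small enough $\eps$, one can couple $V$ with $h^{\sigma_\eps}$ so that
\begin{equation}\label{e:mainbound}
\mathbf P\Big(\|\tilde h_\eps-\tilde\psi_\eps-h^{\sigma_\eps}\|_\gamma>\eps^{\frac14+(\alpha\wedge\frac14)-\gamma-\kappa}\Big)\le\eps^M\;.
\end{equation}
If the law of $V$ is invariant under $x\mapsto-x$, then $c_\eps=0$. If $V$ is Gaussian, one can take $\sigma_\eps=\sigma$.
\end{theorem}

We will see that $\|\tilde\psi_\eps\|_\gamma$ is at most of order $\eps^{1/4-\gamma-\kappa}$. Hence $\tilde h_\eps\to h^\sigma$ in law for $\gamma<\alpha\wedge\frac14$. This contains \cite[Thm~1.1]{Hai24}, whose proof uses reflection symmetry to exclude the drift. Our second result shows that the exponents are the right ones. Write $d_\gamma$ for the Prokhorov distance between laws, computed with the norm $\|\cdot\|_\gamma$.

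\begin{theorem}\label{thm:sharp}
In the setting of Theorem~\ref{thm:main}, let $\alpha\ge\frac14$ and $\sigma>0$. Then
\begin{align}
d_\gamma(\tilde h_\eps-\tilde\psi_\eps,h^{\sigma_\eps})&=\eps^{1/2-\gamma+o(1)}\;,&&0\le\gamma<\alpha\;,\label{e:sharp1}\\
d_\gamma(\tilde h_\eps,h^\sigma)&=\eps^{1/4-\gamma+o(1)}\;,&&0\le\gamma<\tfrac14\;.\label{e:sharp2}
\end{align}
If $V$ is Gaussian, the distance in \eqref{e:sharp2} lies between two positive multiples of $\eps^{1/4-\gamma}|\log\eps|^{1/2}$.
\end{theorem}

For non-Gaussian noise it is not clear from \eqref{e:sigma} that $\sigma>0$. The following covers the usual examples.

\begin{proposition}\label{prop:positive}
Under Assumption~\ref{ass}, one has $\sigma>0$ in each of the following cases.
\begin{enumerate}
\item $V$ is Gaussian.
\item $V=\d_x\bar\eta$, where $\bar\eta$ is as in Assumption~\ref{ass} except that its covariance has non-zero integral.
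\item $V$ is not identically zero and depends only on the Poisson process.
\end{enumerate}
\end{proposition}

\begin{remark}
We do not determine the factor $\eps^{o(1)}$ in \eqref{e:sharp1}, and we do not claim that \eqref{e:mainbound} is sharp for $\alpha<\frac14$. If $\sigma=0$, Theorem~\ref{thm:main} gives a deterministic limit, and we do not study whether a stronger noise would give a random one.
\end{remark}

The proof works with $Z=e^{h_\eps}$ in microscopic variables. In Section~\ref{sec:mart} we reveal the noise one unit cell at a time and follow the conditional expectation of $Z$ a few time units ahead, in the manner of Gordin \cite{Gor69}. This gives a discrete It\^o equation in which each cell injects a random mass. The mass has size $\eps^{1/2}$, although the potential has size $\eps^{1/4}$. The counterterms come from a cumulant expansion along a Brownian path, as in \cite{Par25}. Our a priori bounds have a white-in-time counterpart in \cite{DG26}.

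The mass depends to leading order on the gradient of $Z$, and hence on the whole past. The key step, in Section~\ref{sec:noise}, shows that any two solutions are locally almost proportional. It is an iteration over scales in the spirit of \cite{AL87}. As a result the mass factorises into a stationary noise and a slowly varying amplitude.

In Section~\ref{sec:coupling} we couple the masses with Gaussian variables by a Koml\'os--Major--Tusn\'ady type construction \cite{KMT75} in space, performed afresh at each time step. The amplitude is known at the start of the step, so it can be included in the variables being coupled. The coupling error is then tested only against the smooth heat kernel, which is what gives the exponent $\frac12$.

\subsection{Notations}

We write $|z|=\sqrt{|t|}+|x|$ for $z=(t,x)$. The kernel of $e^{t\d_x^2}$ is $P_t(x)=P(t,x)$, extended by zero to negative times, and we identify kernels with operators. We set
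\[
\beta=\eps^{1/4}\;,\qquad\ba=\alpha\wedge\tfrac14\;,\qquad\delta=\eps^\ba\ge\beta\;,
\]
so that the error we aim for is $\beta\delta$. At one point $\beta$ will be a free complex parameter; in bounds it then stands for $|\beta|$.

For a random variable $Y$, we write $Y=O(A)$ if, for every $p<\infty$, one has $\|Y\|_p\le C_pA$ once $\beta$ is small enough depending on $p$. Here $\|\cdot\|_p$ is the $L^p(\mathbf P)$ norm, and the constants are uniform in the points and scales involved. We fix a small $\kappa>0$ and write $O_*(A)$ for $O(\eps^{-C\kappa}A)$, with $C$ an absolute constant. The maximum of polynomially many (in $1/\eps$) variables that are $O_*(A)$ is again $O_*(A)$. A quantity is \emph{negligible} if it is $O(\eps^M)$ for every $M$. We use Burkholder's inequality in the form $\|\sum Y_i\|_p^2\lesssim\sum\|Y_i\|_p^2$, for martingale differences $Y_i$ and $p\ge2$.

\section{A martingale expansion}\label{sec:mart}

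We work on the line until Section~\ref{sec:circle}. After a shift in time and a change of $\eps$ by a fixed factor, we may assume that $F$ depends only on $\omega$ in $[-1,0]\times[-1,1]$. The function $Z(t,x)=\exp h_\eps(\eps^2t,\eps x)$ solves
\begin{equation}\label{e:Z}
\d_tZ=\d_x^2Z+(\beta V-\lambda)Z\;,\qquad\lambda=\eps^2C_\eps\;,
\end{equation}
and $\psi_\eps(\eps^2t,\eps x)=\beta\phi(t,x)$, where $\phi_t=\int_0^tP_{t-s}V_s\,ds$. We put $v=\eps c_\eps$ and $Q_t(x)=P_t(x-vt)$. Both $\lambda$ and $v$ will be real polynomials in $\beta$ that are divisible by $\beta^2$.

\subsection{Short times}

For $b=(k,j)\in\mathbf Z^2$, the \emph{cell} $b$ is $(k-1,k]\times(j,j+1]$. The cells with a given $k$ form \emph{row} $k$. The letter $b$ always has coordinates $(k,j)$. The field $V$ at times in $[k-1,k]$ depends only on rows $k-1$ and $k$, and the cell $b$ influences $V$ only on $[k-1,k+1]\times[j-1,j+2]$.

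Order the cells lexicographically. Let $\CF_b$ be generated by $\omega$ on the cells up to $b$, let $\CF_k$ be generated by the rows up to $k$, and write $\E_k=\E(\cdot|\CF_k)$. The operators
\[
\Delta_b=\E(\,\cdot\,|\CF_{(k,j)})-\E(\,\cdot\,|\CF_{(k,j-1)})
\]
are mutually orthogonal projections, and $\sum_j\Delta_{(k,j)}=\E_k-\E_{k-1}$. If $Y'$ is obtained from $Y$ by resampling the cell $b$, then $\Delta_bY=\E(Y-Y'|\CF_b)$.

Let $Y(z)=G(\theta_z\omega)$ be a field with $\int\|\Delta_bY(z)\|_2\,dz<\infty$. Expand $\Cov(Y(z),Y(z'))$ in the projections $\Delta_b$, and integrate $z$ over one cell and $z'$ over $\R^2$. This gives
\begin{equation}\label{e:totalvar}
\int\Cov(Y(0),Y(z))\,dz=\E\Big(\int\Delta_bY(z)\,dz\Big)^2\;.
\end{equation}
Our assumption on the covariance therefore says that, almost surely,
\begin{equation}\label{e:zero}
\int\Delta_bV(z)\,dz=0\;.
\end{equation}

The propagator of \eqref{e:Z} is
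\[
S_{s,t}(x,y)=P_{t-s}(x-y)\,\E^B\exp\Big(\int_s^t(\beta V(r,B_r)-\lambda)\,dr\Big)\;,
\]
where $B$ is a Brownian bridge from $(s,y)$ to $(t,x)$. By Jensen's inequality, the integral of $|V|$ along a path over a bounded time has exponential moments, uniformly in the path. Separating even and odd unit time intervals shows that, for small complex $\beta$, $S_{s,t}(x,y)$ is holomorphic with values in $L^p$ and has norm at most $C^{1+t-s}P_{t-s}(x-y)$. Its term of order one in $\beta$ is $S^1_{s,t}=\int_s^tP_{t-r}V_rP_{r-s}\,dr$. From now on we fix $R=10$.

\begin{lemma}\label{lem:local}
For $k-1\le s<t\le k+R$, the kernels $S^1_{s,t}$ and $\beta^{-2}(S_{s,t}-P_{t-s}-\beta S^1_{s,t})$ are $O(P_{t-s}(x-y))$. Their images under $\Delta_b$ are $O(e^{-|x-j|-|y-j|})$.
\end{lemma}

\begin{proof}
The first claim is Taylor's formula for the exponential. Resampling $b$ changes $\int V(r,B_r)\,dr$ by a variable whose moments are bounded by a multiple of the time that $B$ spends in $[j-2,j+2]$. Both images are therefore of order
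\[
\int_s^t\int_{|u-j|\le2}P_{t-r}(x-u)P_{r-s}(u-y)\,du\,dr\;.
\]
It remains to use $e^{|x|}P_r(x)\lesssim P_{2r}(x)$ for bounded $r$.
\end{proof}

We define the \emph{mass} injected into a solution $Z$ by the cell $b$ as
\[
m_b(Z)=\scal{a_b,Z_{k-1}}\;,\qquad a_b(y)=\int\Delta_bS_{k-1,k+R}(x,y)\,dx\;.
\]
The masses are martingale differences. The first order term of $\int a_b$ vanishes by \eqref{e:zero}, so that
\begin{equation}\label{e:a}
a_b(y)=O(\beta e^{-|y-j|})\;,\qquad\int a_b(y)\,dy=O(\beta^2)\;.
\end{equation}

\subsection{Choice of the counterterms}

\begin{lemma}\label{lem:counter}
For $\tau\in[0,1]$, let $\CE^\tau=\E_0(S_{0,R+\tau}-Q_\tau S_{0,R})$. One can choose $\lambda$ and $v$ so that
\[
\CE^\tau(x,y)=O(\beta^2e^{-|x-y|})\;,\qquad\int(x-y)^i\CE^1(x,y)\,dx=O(\beta^{10})\;,\quad i=0,1\;.
\]
If the law of $V$ is invariant under spatial reflection, then $v=0$.
\end{lemma}

\begin{proof}
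Since $\E_0V_s=0$ for $s\ge1$, we have $\E_0S^1_{0,R+\tau}=P_\tau\E_0S^1_{0,R}$. The first bound thus holds whenever $\lambda,v=O(\beta^2)$.

Let $B$ be an independent Brownian motion with generator $\d_x^2$ started at $y$, and set
\[
Y_n=\Big(\int_{n-1}^nV(s,B_s)\,ds,\;B_n-B_{n-1}\Big)\;,\qquad
G_n(\beta,\theta)=\E_0\exp\Big((\beta,\theta)\cdot\sum_{l=1}^nY_l\Big)\;.
\]
For $n\ge0$, the sequence $(Y_l)_{l\ge n+2}$ is a function of the increments of $B$ after time $n+1$ and of the rows from $n+1$ onwards, shifted in space by $B_{n+1}$. By spatial stationarity, it is independent of $(\CF_0,Y_1,\dots,Y_n)$ and its law does not depend on $y$.

A joint cumulant of components of the $Y_l$, conditional on $\CF_0$, therefore vanishes unless the indices involved form an interval. The Taylor coefficients of $\log G_{R+1}-\log G_R$ are sums of such cumulants with largest index $R+1$. Up to total order $10$ they involve only indices $l\ge2$, so they are deterministic and independent of $y$. Call the resulting Taylor polynomial $\Lambda(\beta,\theta)$. We have $\Lambda(0,\theta)=\theta^2$, and there are no terms linear in $\beta$ because $V$ is centred.

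Set $\lambda=\Lambda(\beta,0)$ and $v=\d_\theta\Lambda(\beta,0)$. Then
\[
\int e^{\theta(x-y)}\CE^1(x,y)\,dx=e^{-\lambda(R+1)}\big(G_{R+1}-e^{\lambda+v\theta+\theta^2}G_R\big)\;.
\]
At $\theta=0$, this expression and its $\theta$-derivative have no terms of order less than $10$ in $\beta$. Taylor's formula in $L^p$ gives the second bound. In the symmetric case $\Lambda$ is even in $\theta$.
\end{proof}

\subsection{A priori bounds}

Let $Z$ solve \eqref{e:Z} from time $0$, with an $\CF_0$-measurable initial condition $f=O(w)$. We need two settings.
\begin{itemize}
\item[(I)] $\beta=\eps^{1/4}$, $w=1$ and $t\lesssim\eps^{-2}$.
\item[(II)] $\beta$ is complex, $1\le L\lesssim|\beta|^{-2}$, $w(y)=(1+|y-x_0|/L)^q$ for some $x_0\in\R$ and $q\ge0$, and $t\lesssim L^2$.
\end{itemize}
In (II) the speed $v$ is complex, but $|v|\sqrt t\lesssim1$, so $Q_t$ and its derivatives satisfy the usual Gaussian bounds. In both settings, averaging at scale $1+\sqrt t$ with exponential tails changes $w$ by at most a constant factor. We compare $Z$ with
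\begin{equation}\label{e:U}
U(t,x)=Q_tf(x)+\sum_{1\le k\le t-1}\sum_jQ_{t-k}(x-j)\,m_b(Z)\;.
\end{equation}
Fix $p\ge2$. Let $\CN_t$ be $1$ plus the supremum of $\|Z(k,y)\|_p/w(y)$ over $y$ and integers $k\in[0,t]$, which is finite. The next lemma lets us multiply $Z$ by recent noise without losing integrability.

\begin{lemma}\label{lem:decouple}
If $Y$ depends only on the rows from $k$ onwards, then
\[
\|YZ_k(y)\|_p\lesssim\|Y\|_{4p}\,\CN_kw(y)\;,\qquad
\|Y(Z_k-P_1Z_{k-1})(y)\|_p\lesssim\beta\|Y\|_{4p}\,\CN_kw(y)\;,
\]
for $k\ge0$ and $k\ge1$ respectively.
\end{lemma}

\begin{proof}
With $\tilde S_n=S_{n-1,n}-P_1$, iteration gives
\[
Z_k=\sum_{i=0}^{k-1}\tilde S_k\cdots\tilde S_{k-i+1}P_1Z_{k-i-1}+\tilde S_k\cdots\tilde S_1f\;.
\]
In the $i$th term, $Y$ and the kernels $\tilde S_n$ depend on the rows from $k-i$ onwards, so they are independent of $Z_{k-i-1}$. The $\tilde S_n$ with $n$ of a given parity are mutually independent. Apply H\"older's inequality to $Y$, the even factors and the odd factors, and also to $f$ in the last term. By Lemma~\ref{lem:local}, a term with $i$ factors $\tilde S_n$ contributes at most a multiple of $(C\beta)^i\|Y\|_{4p}\CN_kw(y)$. Now sum over $i\ge0$, or over $i\ge1$.
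\end{proof}

Fix $(t,x)$. For $0\le k\le\lceil t\rceil$, set $k'=(k-1)\vee0$, $k''=(k+R)\wedge t$ and $\ell_k=(1+\lceil t\rceil-k)^{1/2}$. For a small $c>0$, let
\[
\varrho_b=\exp\big(-c|x-(t-k)\operatorname{Re}v-j|/\ell_k\big)\times
\begin{cases}\ell_k^{-2}&\text{if }k\ge1,\\ \ell_0^{-1}&\text{if }k=0.\end{cases}
\]
For every $\ell\ge1$, we then have
\begin{equation}\label{e:rho}
\sum_{b\,:\,\ell_k\ge\ell}\varrho_b^2\lesssim\ell^{-1}\;.
\end{equation}

\begin{lemma}\label{lem:expansion}
There are martingale differences $r_b(y)=O(\beta\varrho_be^{-|y-j|})$, depending only on the rows from $k'$ to $k$, such that
\begin{equation}\label{e:expansion}
\Big\|Z(t,x)-U(t,x)-\sum_b\scal{r_b,Z_{k'}}\Big\|_p\lesssim\beta^2|\log\beta|\,\CN_tw(x)\;.
\end{equation}
In setting {\rm(I)}, one also has $\int r_b=\beta\Delta_b\phi(t,x-v(t-k''))+O(\beta^2\varrho_b)$.
\end{lemma}

\begin{proof}
Put $M_k=(Q_{t-k''}\E_kZ_{k''})(x)$, so that $M_{\lceil t\rceil}=Z(t,x)$, and put $G_b(y)=(Q_{t-k''}\Delta_bS_{k',k''})(x,y)$. For $k\ge1$,
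\[
M_k-M_{k-1}=\sum_j\scal{G_b,Z_{k-1}}+(Q_{t-k''}\CE_kZ_{k-1})(x)\;.
\]
Here $\CE_k$ is the time shift by $k-1$ of $\CE^\tau$, with $\tau=k''-(k-1)''$. Note that $\CE^0=0$ and that $\tau\in(0,1)$ for at most one $k$, for which $\ell_k\lesssim1$.

Expand $Q_{t-k''}$ to second order and use Lemmas~\ref{lem:counter} and~\ref{lem:decouple}. The last term then has norm at most a multiple of $(\beta^{10}+\beta^2\ell_k^{-2})\CN_tw(x)$. Since $t\lesssim\beta^{-8}$, these terms add up to the error in \eqref{e:expansion}. As $\E S^1=0$, we also have $M_0=Q_tf(x)+\sum_j\scal{G_{(0,j)},f}+O(\beta^2w(x))$. Thus \eqref{e:expansion} holds with
\[
r_b=G_b-\mathbf 1_{1\le k\le t-1}\,Q_{t-k}(x-j)\,a_b\;.
\]
For $1\le k\le t-R-1$, this equals
\[
\int\big(Q_{t-k-R}(x-u)-Q_{t-k}(x-j)\big)\Delta_bS_{k-1,k+R}(u,\cdot)\,du\;.
\]
The difference of heat kernels is at most $C\varrho_be^{|u-j|/2}$, so Lemma~\ref{lem:local} gives the bound on $r_b$. For the other values of $k$ we bound the two terms of $r_b$ separately.

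The same estimates show that replacing $S$ by $\beta S^1$ changes $\int r_b$ by $O(\beta^2\varrho_b)$. After this replacement $\int a_b$ vanishes, and $\int G_b$ becomes $\beta\Delta_b\phi(t,x-v(t-k''))$.
\end{proof}

\begin{proposition}\label{prop:apriori}
In both settings, $Z=U+O(\beta w)$ and $U=Q_tf+O((\beta+\beta^2t^{1/4})w)$. Moreover,
\begin{equation}\label{e:osc}
Z(t,x)-Z(t,x')=O\Big(\Big(\frac{|x-x'|}{\sqrt t}+\beta+\beta^2|x-x'|^{1/2}\Big)\big(w(x)+w(x')\big)\Big)\;.
\end{equation}
\end{proposition}

\begin{proof}
In \eqref{e:expansion}, use the triangle inequality for row $0$ and Burkholder's inequality for the other rows. With Lemma~\ref{lem:decouple} and \eqref{e:rho}, this gives $\|Z-U\|_p\lesssim\beta\CN_tw$.

Lemma~\ref{lem:decouple} also gives $\|m_b\|_p\lesssim\beta\CN_kw(j)$. Since $\sum_{n\ge1}\|\d_xQ_n\|_{L^2}^2\lesssim1$ over the relevant range, it follows from \eqref{e:U} that
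\[
\|Z(t,x)-Z(t,x')\|_p\lesssim(t^{-1/2}+\beta\CN_t)\,w(x)\;,\qquad|x-x'|\le1\;.
\]
We feed this back into the mass. For $k\ge3$, write
\[
m_b=\scal{a_b,Z_{k-1}-P_1Z_{k-2}}+\scal{a_b,P_1Z_{k-2}-Z_{k-2}(j)}+Z_{k-2}(j)\int a_b\;.
\]
The first term is covered by Lemma~\ref{lem:decouple}. In the other two, $a_b$ is independent of $Z_{k-2}$. By \eqref{e:a} we obtain
\begin{equation}\label{e:mass}
\|m_b\|_p\lesssim(\beta k^{-1/2}+\beta^2\CN_k)\,w(j)\;,
\end{equation}
which is trivial for $k\le2$. Burkholder's inequality in \eqref{e:U} now gives, for integer $t$,
\[
\CN_t^2\lesssim1+\beta^2\CN_t^2+\beta^4\sum_{k<t}(t-k)^{-1/2}\CN_k^2\;.
\]
The second term can be absorbed. Since $\beta^4\sqrt t\lesssim1$, the singular Gronwall lemma yields $\CN_t\lesssim1$.

The remaining claims follow by inserting \eqref{e:mass} into \eqref{e:U}. We use $\sum_k(t-k)^{-1/2}k^{-1}\lesssim1$ and the standard bound $\sum_b|Q_{t-k}(x-j)-Q_{t-k}(x'-j)|^2\lesssim|x-x'|$.
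\end{proof}

\subsection{The corrector}

We call the solution in setting (I) with $f(x)=\exp h_0(\eps x)$ the \emph{main solution}. For it, write $U=U^0+U^1$ with $U^0=Q_tf$. Given $z=(t,x)$ and $z'=(t',x')$, let $d=1+|(t,x-vt)-(t',x'-vt')|$. The deterministic function $U^0$ is bounded above and away from zero, and
\begin{equation}\label{e:U0}
|U^0(z)-U^0(z')|\lesssim\delta\,d^\theta(1+t\wedge t')^{(\ba-\theta)/2}\;,\qquad\theta\in[\ba,1]\;.
\end{equation}
We also record a bound on the linear solution. By \eqref{e:zero}, with $v=0$ in the definition of $\varrho_b$,
\begin{equation}\label{e:phi}
\Delta_b\phi(t,x)=O(\varrho_b)\;,\qquad\Delta_b\d_x\phi(t,x)=O(\varrho_b/\ell_k)\;.
\end{equation}
By \eqref{e:rho}, both $\phi$ and $\d_x\phi$ are $O(1)$. For the same reason, two linear solutions started from zero at integer times at least $L^2$ in the past differ by $O(L^{-1/2})$.

\begin{proposition}\label{prop:corrector}
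The main solution satisfies $m_b=O(\beta^2+\beta\delta k^{(\ba-1)/2})$ and
\begin{equation}\label{e:corrector}
U^1(z)-U^1(z')=O(\beta\delta+\beta^2d^{1/2})\;,\qquad Z=U\,(1+\beta\phi)+O_*(\beta\delta)\;.
\end{equation}
\end{proposition}

\begin{proof}
The previous proof, with \eqref{e:U0} for the term $Q_tf$, shows that the unit increments of $Z_{k-1}$ are $O(\beta+\delta k^{(\ba-1)/2})$. The bound on $m_b$ follows from \eqref{e:a}. The bound on $U^1$ then follows from Burkholder's inequality, since
\begin{equation}\label{e:sum}
\sum_{1\le k\le t-1}(t-k)^{-1/2}k^{\ba-1}\lesssim1\;.
\end{equation}
In particular $Z(z)-Z(z')=O(\delta d^\ba)$.

We use this to freeze $Z$ in \eqref{e:expansion}. For dyadic $\ell$, consider the cells with $\ell_k\in[\ell,2\ell)$. Let $s$ be the smallest $k'$ among them and set $c_\ell=Z(s,x-v(t-s))$. This variable is known before any of these cells is revealed; if row $0$ is included, it is deterministic. Summing over this group of cells, Burkholder's inequality and \eqref{e:rho} show that
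\[
\sum_b\scal{r_b,Z_{k'}-c_\ell}\qquad\text{and}\qquad\big(c_\ell-Z(t,x)\big)\sum_b\int r_b
\]
are both $O(\beta\delta\ell^{\ba-1/2})$. This is summable over $\ell$, so $Z=U+Z\sum_b\int r_b+O_*(\beta\delta)$.

It remains to remove the shift $v(t-k'')$ from the formula for $\int r_b$. By \eqref{e:phi}, the squared norms of the resulting changes in $\Delta_b\phi$ add up to at most a multiple of
\[
\sum_{k\ge1}\ell_k^{-3}(v^2\ell_k^2\wedge1)+\ell_0^{-1}(v^2\ell_0^2\wedge1)\lesssim|v|\lesssim\beta^2\;.
\]
Hence $\sum_b\int r_b=\beta\phi(t,x)+O(\beta^2)$. We conclude by using $Z=U+O(\beta)$.
\end{proof}

\section{The effective noise}\label{sec:noise}

Fix a cell $b$ and write $z_b=(k-1,j)$. Our aim is to factorise $m_b$ as $\beta^2\xi_bU(z_b)$, where $\xi_b$ does not depend on the solution. The scale $L$ is always a power of two.

\subsection{Loss of memory}

Let $\beta$ be complex and $L\lesssim|\beta|^{-2}$. An \emph{$L$-solution of size $A$} is a solution to \eqref{e:Z} started at time $s_L=k-1-L^2$ from $\CF_{s_L}$-measurable data that are $O(A(1+|y-j|/L)^q)$ for some fixed $q$. Let $Z^L$ be the $L$-solution with data $1$, and let $\phi^L$ be the linear solution started from zero at time $s_L$. By Proposition~\ref{prop:apriori} and \eqref{e:a},
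\begin{equation}\label{e:flat}
Z^L=1+O(\beta)\ \text{ up to time $k-1$}\;,\qquad m_b(Z^L)=O(\beta^2)\;.
\end{equation}

\begin{lemma}\label{lem:wronskian}
If $Z$ and $Z'$ are $L$-solutions of size $1$, then
\[
\Omega(Z,Z'):=m_b(Z)Z'(z_b)-m_b(Z')Z(z_b)=O(\beta/L)\;.
\]
\end{lemma}

\begin{proof}
For $L=1$ this follows from \eqref{e:a}. Suppose that it holds at a scale $L'$ with $\beta L\lesssim L'\le L/2$. Since $\beta+\beta^2\sqrt{L'}\lesssim L'/L$, the bound \eqref{e:osc} at time $s_{L'}$ shows that, from that time on,
\[
Z=Z(s_{L'},j)\,Z^{L'}+\hat Z\;,
\]
where $\hat Z$ is an $L'$-solution of size $L'/L$. The same holds for $Z'$. The form $\Omega$ is bilinear and $\Omega(Z^{L'},Z^{L'})=0$, so $\Omega(Z,Z')=O((L'/L)(\beta/L'))$.

Because $L\lesssim\beta^{-2}$, two such steps, through a scale of order $\sqrt L$, lead from $1$ to $L$. The constants, the exponent $q$ and the number of moments used therefore stay bounded.
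\end{proof}

For $i=2,3$, the coefficient of $\beta^i$ in $m_b(Z^L)$ is
\begin{equation}\label{e:mu}
\mu_i^L=\int P(z_1-z_2)\cdots P(z_{i-1}-z_i)\,\Delta_b\big(V(z_1)\cdots V(z_i)\big)\,dz_1\cdots dz_i\;,
\end{equation}
where all times range over $[s_L,k+R]$. The constant $\lambda$ does not appear, since the coefficients of order zero and one vanish. Fix a scale $L_*$ of order $\eps^{-1/2}$.

\begin{proposition}\label{prop:factor}
For all $L$, one has $\mu_2^{2L}-\mu_2^L=O(L^{-1})$ and $\mu_3^{2L}-\mu_3^L=O(L^{-1/2})$. The main solution satisfies
\begin{equation}\label{e:factor}
m_b=\beta^2\big(\mu_2^{L_*}+\beta\mu_3^{L_*}\big)U(z_b)+O_*\big(\beta^3\delta+\beta\delta k^{(\ba-1)/2}\big)\;.
\end{equation}
\end{proposition}

\begin{proof}
Set $\nu^L=m_b(Z^L)(2-Z^L(z_b))$, which is $O(\beta^2)$. Suppose that a solution $Z$ differs from a multiple of $Z^L$ by an $L$-solution of size $A$. Then $\Omega(Z,Z^L)=O(\beta A/L)$. Multiplying by $2-Z^L(z_b)$ and using \eqref{e:flat}, we get
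\begin{equation}\label{e:ratio}
\big(1+O(\beta^2)\big)\,m_b(Z)=\nu^LZ(z_b)+O(\beta A/L)\;.
\end{equation}

Take first $Z=Z^{2L}$, for which $A=\beta$. Multiplying \eqref{e:ratio} by $2-Z^{2L}(z_b)$ gives $\nu^{2L}-\nu^L=O(\beta^2/L)$. Define
\[
g^L(\beta)=\beta^{-2}\nu^L\,\big(1+\beta\phi^L(z_b)\big)\;.
\]
This is an $L^p$-valued holomorphic function. Its Taylor series begins with $\mu_2^L+\beta\mu_3^L$, because that of $Z^L$ begins with $1+\beta\phi^L$. As $\phi^{2L}-\phi^L=O(L^{-1/2})$ at $z_b$, we have
\[
\|g^{2L}(\beta)-g^L(\beta)\|_p\lesssim L^{-1}\qquad\text{on the disc }|\beta|\le c_pL^{-1/2}\;.
\]
Cauchy's estimates give the first two claims. They also show that $g^{2L}-g^L$ differs from its Taylor polynomial of degree one by $O(L^{-1}\cdot\beta^2L)=O(\beta^2)$ on half of this disc. If $L$ is of order $\beta^{-2}$, the same bound holds because each term is $O(1/L)$. Summing over scales, for $\beta=\eps^{1/4}$ and $L\le L_*$,
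\begin{equation}\label{e:g}
g^L(\beta)=\mu_2^{L_*}+\beta\mu_3^{L_*}+O_*(L^{-1})\;.
\end{equation}

Now let $Z$ be the main solution. For $k\le2$, \eqref{e:factor} follows from Proposition~\ref{prop:corrector}. Otherwise take the largest $L\le L_*$ with $2L^2\le k-1$, so that $L^{-1}\lesssim\beta^2+k^{-1/2}$. By \eqref{e:U0} and \eqref{e:corrector}, we can apply \eqref{e:ratio} with $A=\beta+\delta Lk^{(\ba-1)/2}$. We also have
\[
Z(z_b)=U(z_b)\big(1+\beta\phi^L(z_b)\big)+O_*(\beta\delta+\beta L^{-1/2})\;.
\]
Together, these give $m_b=\beta^2g^LU(z_b)+O_*(\beta^2/L+\beta^3\delta+\beta\delta k^{(\ba-1)/2})$. The claim follows from \eqref{e:g}.
\end{proof}

\subsection{The limiting variance}

Let $\mu_i=\lim_{L\to\infty}\mu_i^L$. These variables do not depend on $\eps$, and we define
\[
\sigma_\eps=\|\mu_2+\beta\mu_3\|_2\;.
\]
The proof of Theorem~\ref{thm:main} will work for any number within $O(\beta^2)$ of this one.

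\begin{lemma}\label{lem:sigma}
The integral \eqref{e:sigma} converges absolutely and equals $\E\mu_2^2$. In particular $\sigma_\eps=\sigma+O(\beta)$. If $V$ is Gaussian, then $\sigma>0$ and $\sigma_\eps=\sigma+O(\beta^2)$.
\end{lemma}

\begin{proof}
We have $\mu_2^L=\int\Delta_b(V\phi^L)$. The integrand vanishes after time $k+2$, so we may integrate up to any later time $\tau$. Since $V\phi^L=(\d_x\phi^L)^2+\frac12(\d_t-\d_x^2)(\phi^L)^2$,
\[
\mu_2^L=\int_{k-1}^\tau\int\Delta_b(\d_x\phi^L)^2\,dx\,dt+\frac12\int\Delta_b(\phi^L)^2(\tau,x)\,dx\;.
\]
Let $Y=\d_x^i\phi^L(t,x)$ with $i\in\{0,1\}$, let $Y'$ be its version with $b$ resampled, and put $\ell=(2+t-k)^{1/2}$. Then $Y-Y'=O(\ell^{-1-i}e^{-|x-j|/\ell})$, and this difference does not depend on the rows after $k+1$. By \eqref{e:phi} and \eqref{e:rho}, averaging $Y+Y'$ over those rows leaves a variable that is $O(\ell^{-1/2-i})$. Hence, uniformly in $L$,
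\[
\Delta_b(Y^2)=O\big(\ell^{-3/2-2i}e^{-|x-j|/\ell}\big)\;.
\]
The boundary term therefore vanishes as $\tau\to\infty$. For $i=1$ the bound is integrable in space-time, so dominated convergence gives $\mu_2=\int\Delta_b(X^2)$. Now apply \eqref{e:totalvar}.

If $V$ is Gaussian, then $\sigma^2=2\int\Cov(X(0),X(z))^2dz>0$. Moreover $\mu_2$ is even and $\mu_3$ is odd in the white noise, so $\sigma_\eps^2=\sigma^2+\beta^2\E\mu_3^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:positive}]
The first case was just treated. In the second, let $A_b=\int\Delta_b\bar\eta$ and $\chi_b(z)=\E\,\bar\eta(z)A_b$. The function $\chi_b$ has compact support, and $\int\chi_b=\E A_b^2>0$ by \eqref{e:totalvar}. Take $b'=(k-n,j)$ with $n$ large. The projection $\Delta_b$ fixes $A_bA_{b'}$. For $z$ later than $z'$, the expectation $\E\,V(z)V(z')A_bA_{b'}$ vanishes unless $z$ is close to $b$ and $z'$ is close to $b'$, in which case it factorises. Thus
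\[
\E\,\mu_2A_bA_{b'}=-\iint\d_x^2P(z-z')\chi_b(z)\chi_{b'}(z')\,dz\,dz'
=-\big((\E A_b^2)^2+o(1)\big)\,\d_x^2P_n(0)\;.
\]
This is non-zero for large $n$, so $\mu_2\ne0$.

In the third case, suppose that $\mu_2=0$. Let $\Gamma$ be a rectangle made of $n$ rows of $N$ cells. Condition \eqref{e:zero} and \eqref{e:mu} on the restriction $\omega_\Gamma$, and sum over $b\in\Gamma$. We find that, almost surely,
\[
\int\E(V(z)|\omega_\Gamma)\,dz=0\;,\qquad
\iint P(z-z')\big(\E(V(z)V(z')|\omega_\Gamma)-\E V(z)V(z')\big)\,dz\,dz'=0\;.
\]
Evaluate this on the event that $\Gamma$ contains no Poisson point. The conditional mean and covariance of $V$ are then bounded uniformly in $\Gamma$, and the covariance has finite range. Away from a layer of bounded width around $\d\Gamma$, they are unchanged outside $\Gamma$, while inside $V$ equals a fixed constant. The first identity, with $\Gamma$ large, forces this constant to be zero.

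In the second identity, the product of the conditional means and the covariances in the boundary layer contribute at most $CN+C_n$, with $C$ independent of $n$. Therefore
\[
nN\int P(z)\Cov(V(0),V(z))\,dz\le CN+C_n\;.
\]
By Plancherel's formula the integral equals $\E X(0)^2$, which is positive. Letting $N\to\infty$ and then $n\to\infty$ gives a contradiction.
\end{proof}

\section{Construction of the coupling}\label{sec:coupling}

\subsection{A tool for Gaussian approximation}

We use the following theorem of Sakhanenko \cite{Sak85}. Let $p>2$, and let $X_1,\dots,X_N$ be independent centred variables in $L^p$. They can be coupled with independent centred Gaussian variables $Y_j$ of the same variances so that
\begin{equation}\label{e:Sak}
\E\max_{n\le N}\Big|\sum_{j\le n}(X_j-Y_j)\Big|^p\le C_p\sum_j\E|X_j|^p\;.
\end{equation}
We will apply couplings to conditional laws. This is legitimate because optimal couplings for a continuous cost can be chosen to depend measurably on the marginals \cite[Cor.~5.22]{Vil09}.

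Let $N$ be a power of two. For non-negative sequences $s,\bar s$ indexed by $\{1,\dots,N\}$, write $s(I)=\sum_{j\in I}s_j$ and
\[
\dist(s,\bar s)=\max_{I\text{ dyadic}}\big|\sqrt{s(I)}-\sqrt{\bar s(I)}\big|\;.
\]

\begin{lemma}\label{lem:gauss}
Two sequences of independent centred Gaussian variables, with variances $s$ and $\bar s$, can be coupled so that the largest difference of their partial sums has $L^p$ norm at most $C_pN^{1/p}(\log2N)^2\dist(s,\bar s)$.
\end{lemma}

\begin{proof}
For a dyadic interval $I$ with halves $I'$ and $I''$, choose $\theta_I$ so that $(\sqrt{s(I')},\sqrt{s(I'')})=\sqrt{s(I)}(\cos\theta_I,\sin\theta_I)$. Starting from independent standard normal variables $Y_{\{1,\dots,N\}}$ and $(G_I)$, define
\[
Y_{I'}=\cos\theta_I\,Y_I+\sin\theta_I\,G_I\;,\qquad Y_{I''}=\sin\theta_I\,Y_I-\cos\theta_I\,G_I\;.
\]
The $Y_{\{j\}}$ are independent standard normals, and $\sum_{j\in I}\sqrt{s_j}\,Y_{\{j\}}=\sqrt{s(I)}\,Y_I$. Construct $\bar Y$ from $\bar s$ using the same normal variables.

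Put $D=\dist(s,\bar s)$. The two unit vectors associated with $I$ differ by at most $3D/\sqrt{s(I)}$. Hence $\sqrt{s(I)}\|Y_I-\bar Y_I\|_2$ grows by at most $3D$ when $I$ is replaced by one of its halves. The two sums over any dyadic interval thus differ by at most $CD\log2N$ in $L^2$. Every partial sum consists of at most $C\log2N$ such sums, and the differences are Gaussian, so the claim follows.
\end{proof}

The next lemma allows for dependence. The idea of conditioning on alternate blocks is taken from Berkes, Liu and Wu \cite{BLW14}.

\begin{lemma}\label{lem:KMT}
Let $p\ge2$, and let $K\le N/2$ be a power of two. Let $(\eta_j)$ be independent. For $1\le j\le N$, let $X_j$ be a function of $\eta_{j-K},\dots,\eta_j$ with zero mean given $(\eta_i)_{i<j}$, and let $u_j\in\R$. Set $s_j=\E X_j^2$ and $M=(\sum_j\E|X_j|^{2p})^{1/2p}$. Then $\eta$ can be coupled with independent standard normal variables $g_j$ so that
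\[
\Big\|\max_{n\le N}\Big|\sum_{j\le n}(X_j-u_jg_j)\Big|\Big\|_p\le C_pN^{4/p}\big(KM+\dist(s,u^2)\big)\;.
\]
\end{lemma}

\begin{proof}
Group the indices into blocks of length $K$. Let $\hat\eta_i$ collect the $\eta_j$ in block $i$, and let $\hat X_i$ be the sum of the $X_j$ there. Let $\mathcal A$ be generated by the $\hat\eta_i$ with $i$ even, and set
\[
A_i=\E(\hat X_{2i}|\hat\eta_{2i})\;,\qquad B_i=\hat X_{2i-1}+\hat X_{2i}-A_i\;,\qquad\tau_i=\E(B_i^2|\mathcal A)\;.
\]
The $A_i$ are independent and centred. So are the $B_i$, conditionally on $\mathcal A$. The sequence $\tau_i$ is $1$-dependent, and $\E A_i^2+\E\tau_i$ is the sum of the $s_j$ over blocks $2i-1$ and $2i$.

We claim that $\|\sqrt{\tau(I)}-\sqrt{\E\tau(I)}\|_p\lesssim KM$ for every interval $I$. By scaling we may take $KM=1$. Then $\sum\E\tau_i^p\lesssim1$, and so $\sum_I\E\tau_i^2\lesssim1+\E\tau(I)$. Rosenthal's inequality, applied to even and odd indices separately, gives $\|\tau(I)-\E\tau(I)\|_p\lesssim1+\sqrt{\E\tau(I)}$, which implies the claim. It follows that $\|\dist(\tau,\E\tau)\|_p\lesssim N^{1/p}KM$.

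Couple $A$ with a Gaussian sequence $A'$ by \eqref{e:Sak}, using only $\mathcal A$ and extra randomness. Conditionally on $(\mathcal A,A')$, couple $B$ with Gaussians of variances $\tau_i$ by \eqref{e:Sak}. Couple these in turn with Gaussians $B'$ of variances $\E\tau_i$ by Lemma~\ref{lem:gauss}. The conditional law of $B'$ is deterministic, so $B'$ is independent of $A'$.

We can therefore split each $A_i'+B_i'$ into independent Gaussians $Y_j$ of variances $s_j$. Incomplete pairs of blocks contribute at most $CKM$ to the $L^p$ norm of the maximal partial sums of $X$ and $Y$. A last application of Lemma~\ref{lem:gauss} changes the variances from $s_j$ to $u_j^2$.
\end{proof}

\subsection{The conditional variance}

Let $K$ and $N$ be powers of two of order $\eps^{-\kappa}$ and $\eps^{-1-\kappa}$. Put
\[
\xi_b^L=\mu_2^L+\beta\mu_3^L\;,\qquad\xi_b=\xi_b^{L_*}\;,\qquad s_\eps=\|\xi_b\|_2\;,
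\]
with the convention that $\mu_i^L$ is omitted if its limit $\mu_i$ is zero. This convention changes $\xi_b$ by $O(\beta^2)$. Hence \eqref{e:factor} holds with $\xi_b$, and $|s_\eps-\sigma_\eps|\lesssim\beta^2$.

If $\mu_2=\mu_3=0$ there is nothing to couple, and any independent white noise will do below. Otherwise $s_\eps$ is of order $1$ when $\mu_2\ne0$ and of order $\beta$ when $\mu_2=0$. In both cases $\zeta_b^L=\xi_b^L/s_\eps$ satisfies
\begin{equation}\label{e:zeta}
\zeta_b^L=O(1)\;,\qquad\zeta_b^{2L}-\zeta_b^L=O(L^{-1/2})\;.
\end{equation}

The integrand of \eqref{e:mu} vanishes unless one of the points is within bounded distance of $b$. The Gaussian tails of $P$ then have two consequences. First, up to a negligible error, $\zeta_b^L$ depends only on cells at spatial distance at most $KL$ from $j$. Second, the contribution of configurations with a point in $[k-1,k+1]\times\{|x-j|>K/2\}$ is negligible. Let $\zeta_b$ be $\zeta_b^{L_*}$ with these configurations removed. It is a martingale difference, and it depends on row $k$ only through the cells $j-K,\dots,j$.

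Let $J_k$ be a set of $N$ consecutive integers centred at $vk$, up to rounding. For $j\in J_k$, write $U_j=U(z_b)$ for the main solution and $q_j=\E_{k-1}\zeta_b^2$.

\begin{lemma}\label{lem:variance}
On $J_k$, one has $\dist(qU^2,U^2)=O_*(\delta/\beta)$.
\end{lemma}

\begin{proof}
For an interval $I\subset J_k$, let $D(I)=\sum_{j\in I}(q_j-1)(U_j^0)^2$. We first show that
\begin{equation}\label{e:D}
D(I)=O_*(|I|^{1/2})\;.
\end{equation}
By Jensen's inequality, we may replace $q_j$ by $(\zeta_b^{L_*})^2$, which has mean one. Telescope this square over $L$. By \eqref{e:zeta}, the term at scale $L$ is $O(L^{-1/2})$, and it has range $CKL$ in $j$ up to negligible errors. After centring, its weighted sum over $I$ is $O(L^{-1/2}(KL|I|)^{1/2})$, as one sees by splitting $I$ into residue classes. There are logarithmically many scales, so \eqref{e:D} follows.

Set $\hat U_j=U_j/U_j^0=1+U^1_j/U^0_j$. By \eqref{e:corrector} we have $U^1_j=O(\beta\delta+\beta^2k^{1/4})$. Using \eqref{e:corrector} again, and \eqref{e:U0} with $\theta=\frac12$, we get $\hat U_i-\hat U_j=O(\beta\delta|i-j|^{1/2})$. There are thus random variables $A=O_*(1)$ and $H=O_*(\beta\delta)$ such that, throughout $J_k$,
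\[
|D(I)|\le A|I|^{1/2}\;,\qquad|\hat U_j|\le A\;,\qquad|\hat U_i-\hat U_j|\le H|i-j|^{1/2}\;.
\]
Let $G_J$ be the average of $\hat U^2$ over $J$. For dyadic $I$, the Haar expansion reads
\[
\sum_{j\in I}(q_j-1)U_j^2=D(I)G_I+\frac12\sum_{J\subset I}\big(D(J')-D(J'')\big)(G_{J'}-G_{J''})\;,
\]
where $J$ runs over dyadic intervals with halves $J'$ and $J''$. The term indexed by $J$ is at most $CAH\sum_J|\hat U_j|$. By the Cauchy--Schwarz inequality, the whole expression is bounded by
\[
CA\big(A+H\sqrt N\log N\big)\Big(\sum_{j\in I}U_j^2\Big)^{1/2}\;.
\]
Since $H\sqrt N=O_*(\delta/\beta)$, we conclude by the inequality $|\sqrt x-\sqrt y|\le|x-y|/\sqrt y$.
\end{proof}

\subsection{The white noise}

Given a space-time white noise $W$, let $\bar Z$ be the It\^o solution of
\begin{equation}\label{e:SHE}
\bar Z(t,x)=Q_tf(x)+\sigma_\eps\beta^2\int_0^t\!\!\int Q_{t-s}(x-y)\bar Z(s,y)\,W(ds,dy)\;.
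\end{equation}
White noise is invariant under shears and $\beta^2=\eps^{1/2}$. Therefore $\log\bar Z(t/\eps^2,x/\eps+vt/\eps^2)$ has the law of $h^{\sigma_\eps}$.

\begin{proposition}\label{prop:coupling}
For every $p$, one can couple $\omega$ and $W$ so that, for $t\lesssim\eps^{-2}$,
\[
\|U(t,x)-\bar Z(t,x)\|_p\lesssim\eps^{-C\kappa}\beta\delta\,(1+\eps|x-vt|)^{1/\kappa}\;.
\]
\end{proposition}

\begin{proof}
We may assume that $p\ge1/\kappa$. We proceed row by row, using fresh auxiliary randomness each time. Let $\CG_k$ be generated by $\CF_k$ and the auxiliary randomness up to step $k$.

Conditionally on $\CG_{k-1}$, apply Lemma~\ref{lem:KMT} to the cells of row $k$, with $X_j=\zeta_bU_j$ and $u_j=U_j$ for $j\in J_k$. By Lemma~\ref{lem:variance}, this produces variables $g_b$ with
\begin{equation}\label{e:row}
\Big\|\max_n\Big|\sum_{j\in J_k,\,j\le n}U(z_b)(\zeta_b-g_b)\Big|\Big\|_p\lesssim\eps^{-C\kappa}\delta/\beta\;.
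\end{equation}
Given $\CG_{k-1}$, the $g_b$ are independent standard normals. Complete them to a white noise $W$ on row $k$, independent of $\CG_{k-1}$, whose integral over the cell $b$ is $g_b$. Then $W$ is a white noise for the filtration $\CG_{\lfloor t\rfloor}\vee\sigma(W|_{[0,t]\times\R})$, and $U$ is adapted to this filtration.

We claim that $U$ solves \eqref{e:SHE} up to an error of the stated size. If $|x-vt|>N/4$ this is trivial, because all terms are $O(1)$ and the weight is at least of order $\eps^{-1}$. Otherwise we transform the sum in \eqref{e:U} in three steps.

First, replace $m_b$ by $s_\eps\beta^2\zeta_bU(z_b)$. Both are martingale differences. By \eqref{e:factor} and \eqref{e:sum}, the squared norm of the error is at most a multiple of
\[
\eps^{-C\kappa}\sum_k(t-k)^{-1/2}\big(\beta^6\delta^2+\beta^2\delta^2k^{\ba-1}\big)\lesssim\eps^{-C\kappa}\beta^2\delta^2\;.
\]

Second, replace $\zeta_b$ by $g_b$. The cells with $j\notin J_k$ give a negligible contribution. On $J_k$ we sum by parts and use \eqref{e:row}. The total variation of $Q_{t-k}$ is of order $(t-k)^{-1/2}$, so the error from row $k$ has norm at most a multiple of $\eps^{-C\kappa}\beta\delta(t-k)^{-1/2}$. These errors are martingale differences for $(\CG_k)$, and $\sum_k(t-k)^{-1}\lesssim|\log\eps|$.

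Third, the sum is now the stochastic integral of the step function $s_\eps\beta^2Q_{t-k}(x-j)U(z_b)$. We replace this by $\sigma_\eps\beta^2Q_{t-s}(x-y)U(s,y)$. The two kernels differ by $O(1)$ in $L^2([0,t]\times\R)$, which costs $O(\beta^2)$, and so does the change from $s_\eps$ to $\sigma_\eps$. On the cell $b$, we have $U-U(z_b)=O(\beta\delta+\delta k^{(\ba-1)/2})$ by \eqref{e:U0} and \eqref{e:corrector}. This costs $O(\beta\delta)$ by \eqref{e:sum}.

The claim is proved. Subtract \eqref{e:SHE}, and let $e(t)$ be the supremum over $x$ of $\|U-\bar Z\|_p$ divided by the weight. The Burkholder--Davis--Gundy inequality gives
\[
e(t)^2\lesssim\eps^{-C\kappa}\beta^2\delta^2+\eps\int_0^t(t-s)^{-1/2}e(s)^2\,ds\;,
\]
and we conclude by Gronwall's lemma.
\end{proof}

\section{Convergence}

We use the following standard facts about $e^{h^\sigma}$, which hold uniformly for bounded $\sigma$ and bounded times; see \cite{Wal86} for the method. It has moments of all orders. Its increments are $O(|z-z'|^\alpha)$, and $O(|z-z'|^{1/2})$ away from time zero. For a fixed noise, it is a Lipschitz function of $\sigma$ in every moment of $\|\cdot\|_\gamma$.

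It also has negative moments of all orders \cite{MN08,HL22}. These bounds are uniform: by comparison one may take constant initial data, and the negative moments then increase with $t$ and $\sigma$ by the conditional Jensen inequality. By Kolmogorov's criterion, $\|e^{-h^\sigma}\|_\gamma$ has moments of all orders.

From now on, $O$ and $O_*$ refer to moments of a fixed order. This order can be made as large as we like through the choice of $p$ in Proposition~\ref{prop:coupling}.

\subsection{The upper bound}

\begin{proof}[Proof of Theorem~\ref{thm:main} on the line]
Set $\Theta=Z-\bar Z(1+\beta\phi)$. By Propositions~\ref{prop:corrector} and~\ref{prop:coupling}, $\Theta=O_*(\beta\delta)$ for $|x-vt|\lesssim\eps^{-1}$, with polynomial growth outside. We need a matching bound on its increments below the unit scale.

Cover the region of interest by $O(\eps^{-3})$ overlapping boxes $[t_0+1,t_0+3]\times[x_0-1,x_0+1]$, with the time interval extended down to $0$ when $t_0=0$. For one such box, put $c=\bar Z(t_0,x_0)$. Near $(t_0,x_0)$, both $Z-c$ and $\bar Z-c$ are $O_*(\delta)$, with polynomial growth in space. Duhamel's formula for $Y=Z-\bar Z-\beta c\phi$ reads
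\begin{align*}
Y_t={}&P_{t-t_0}Y_{t_0}+(P_{t-t_0}-Q_{t-t_0})\bar Z_{t_0}+\int_{t_0}^tP_{t-s}\big(\beta V(Z-c)-\lambda Z\big)_s\,ds\\
&-\sigma_\eps\beta^2\int_{t_0}^tQ_{t-s}(\bar Z_s\,dW_s)\;.
\end{align*}
Here $Y_{t_0}=O_*(\beta\delta)$, and $Y_{t_0}=0$ if $t_0=0$. Each of the four terms therefore has increments $O_*(\beta\delta|z-z'|^{1/2})$ on the box. Since $\Theta=Y-\beta\phi(\bar Z-c)$, the increments of $\Theta$ are $O_*(\beta\delta|z-z'|^\alpha)$.

Apply Kolmogorov's criterion on each box and take the maximum over the boxes. Do the same for $\phi$. In macroscopic variables and in the moving frame, we obtain
\begin{equation}\label{e:norms}
\|\Theta\|_\gamma=O_*(\eps^{-\gamma}\beta\delta)\;,\qquad\|\beta\phi\|_\gamma=O_*(\eps^{-\gamma}\beta)\;,\qquad0\le\gamma<\alpha\;.
\end{equation}
With $y=\beta\phi+\Theta/\bar Z$, we have $Z=\bar Z(1+y)$ and hence
\[
\log Z-\beta\phi-\log\bar Z=\Theta/\bar Z+\big(\log(1+y)-y\big)\;.
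\]
On the event $\|y\|_0\le\frac12$, the $\|\cdot\|_\gamma$ norm of the right-hand side is at most a multiple of
\[
\|\Theta\|_\gamma\|1/\bar Z\|_\gamma+\|y\|_0\|y\|_\gamma=O_*(\eps^{-\gamma}\beta\delta)\;.
\]
Markov's inequality with a high moment gives \eqref{e:mainbound}, after renaming $\kappa$. The statements about $c_\eps$ and $\sigma_\eps$ follow from Lemmas~\ref{lem:counter} and~\ref{lem:sigma}.
\end{proof}

\subsection{The circle}\label{sec:circle}

Cut the microscopic circle of length $\eps^{-1}$ at one point. Divide it into unit cells, with at most one shorter cell at the cut. The identity behind \eqref{e:totalvar} now reads
\[
\sum_j\E\Big(\int\Delta_{(k,j)}V\Big)^2=\eps^{-1}\int\Cov(V(0),V(z))\,dz=0\;,
\]
so \eqref{e:zero} holds for every cell. Lemma~\ref{lem:counter} applies to the periodic extension of $V$, since it uses only independence in time and stationarity. The coefficients of $\lambda$ and $v$ then depend on $\eps$, but remain bounded.

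In the rest of Section~\ref{sec:mart}, and in Lemma~\ref{lem:wronskian} and Proposition~\ref{prop:factor} for $L\le L_*$, kernels are periodised and distances are taken on the circle. The heat kernel bounds are unchanged for $t\lesssim\eps^{-2}$, so the proofs are the same.

We keep the values of $\sigma_\eps$ and $s_\eps$ from the line. Since $KL_*\ll\eps^{-1}$, the variables $\zeta_b^L$ are, up to negligible errors, the same local functions of the noise as on the line. The exceptions are the $O(K)$ cells of each row next to the cut, where the ordering is different. There we use only $m_b=O(\beta^2+\beta\delta k^{(\ba-1)/2})$, which shows that these cells contribute $O_*(\beta\delta)$ to \eqref{e:U}. The corresponding part of the stochastic integral is $O_*(\beta^2)$.

In Section~\ref{sec:coupling}, let $J_k$ cover the whole row. For the exceptional cells, and for the indices needed to reach length $N$, use auxiliary independent normal variables in place of $\zeta_b$, with $U$ extended periodically. The remainder of the argument is unchanged. This completes the proof of Theorem~\ref{thm:main}.

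\subsection{Sharpness}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Here $\delta=\beta$. The upper bound in \eqref{e:sharp1} is Theorem~\ref{thm:main}. The one in \eqref{e:sharp2} follows from it, from \eqref{e:norms}, and from the Lipschitz dependence on $\sigma$. If $V$ is Gaussian, the H\"older norm of $\phi$ on a unit box has Gaussian tails, uniformly over the boxes. A union bound then gives $\|\tilde\psi_\eps\|_\gamma\le C\eps^{1/4-\gamma}|\log\eps|^{1/2}$ with probability at least $1-\eps$.

For the lower bounds we compare spatial increments at time $T$. An increment over a distance $r$ is a Lipschitz function for $\|\cdot\|_\gamma$, with constant at most $2r^\gamma$.

Consider first \eqref{e:sharp1}. Let $t=T\eps^{-2}$, $x_0=vt$ and $c=\bar Z(t-1,x_0)$. Then
\[
(Z-c-\beta c\phi)_t=P_1(Z-c-\beta c\phi)_{t-1}+\int_{t-1}^tP_{t-s}\big(\beta V(Z-c)-\lambda Z\big)_s\,ds\;.
\]
Near $x_0$ we now have $\bar Z-c=O(\beta^2)$, because $T>0$. The functions to which the heat kernel is applied are therefore $O_*(\beta^2)$. Since $\|\d_xP_s\|_{L^1}$ is integrable at $s=0$, we get $\d_x(Z-\beta c\phi)_t=O_*(\beta^2)$, and hence
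\[
Z\,\d_x(\log Z-\beta\phi)=\d_x(Z-\beta c\phi)-\beta(Z-c)\d_x\phi=O_*(\beta^2)\;.
\]
Fix $\theta>0$, let $r=\eps^{1+\theta}$, and take $\kappa$ much smaller than $\theta$. With probability tending to one, the increment of $\tilde h_\eps-\tilde\psi_\eps$ between $(T,0)$ and $(T,r)$ is at most $\eps^{1/2+\theta-C\kappa}$, which is $o(\sqrt r)$.

On the other hand, the same increment of $e^{h^{\sigma_\eps}}$ has second moment at least of order $r$, by It\^o's isometry, and fourth moment at most of order $r^2$. By the Paley--Zygmund inequality, the increment of $h^{\sigma_\eps}$ exceeds a fixed multiple of $\sqrt r$ with probability bounded away from zero. The distance in \eqref{e:sharp1} is thus at least a multiple of $r^{1/2-\gamma}$, and $\theta$ is arbitrary.

For \eqref{e:sharp2} we take $r=\eps$. With probability tending to one, all increments of $h^\sigma(T,\cdot)$ and $h^{\sigma_\eps}(T,\cdot)$ over this distance in $I$ are at most $\eps^{1/3}$. By Theorem~\ref{thm:main}, those of $\tilde h_\eps(T,\cdot)$ then equal $\beta\Phi(x)$ up to $2\eps^{1/3}$, where $\Phi(x)=\phi(t,x+1)-\phi(t,x)$. As $t\to\infty$, the variance of $\Phi(x)$ tends to
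\[
\iint\frac{|e^{ik}-1|^2}{k^4+\tau^2}\,\mathcal S(\tau,k)\,d\tau\,dk>0\;,
\]
where $\mathcal S$ is the spectral density of $V$. Since $\Phi=O(1)$, the Paley--Zygmund inequality gives $d_\gamma(\tilde h_\eps,h^\sigma)\gtrsim\eps^{1/4-\gamma}$.

Finally, let $V$ be Gaussian. The field $\phi(t,\cdot)$ is within $O(L^{-1/2})$ of the linear solution started about $L^2$ earlier, whose correlations decay in space. We can therefore find a number of order $\eps^{-1}$ of equally spaced points at which the values of $\Phi$ have pairwise correlations at most $\frac12$. By Sudakov's minoration and Gaussian concentration, their maximum exceeds a fixed multiple of $|\log\eps|^{1/2}$ with probability tending to one. This gives $d_\gamma(\tilde h_\eps,h^\sigma)\gtrsim\eps^{1/4-\gamma}|\log\eps|^{1/2}$.
\end{proof}

\end{document}
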